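\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\title{On K-semistable Fano manifolds of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$-dimensional K-semistable Fano manifolds of anticanonical volume at least $\varepsilon(n+1)^n$, for an arbitrary $\varepsilon>0$. We prove that every minimal rational curve has degree at most $b$ or at least $n+1-b$, and that the curves of the first kind are contracted by a fibration with fibers of dimension at most $5^b$. Here $b=\lfloor 36/\varepsilon^2\rfloor$ does not depend on $n$. If the manifold has Picard number one, is covered by lines and has large dimension, then it is a complete intersection of bounded degree. The main tool is a new volume inequality, proved by reduction to positive characteristic.
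\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-stability is the algebraic condition that governs the existence of K\"ahler--Einstein metrics on Fano varieties. One of its basic consequences is a bound for the volume $\vol(X)=(-K_X)^n$. Fujita \cite{Fuj18} proved that a K-semistable Fano manifold of dimension $n$ satisfies $\vol(X)\le (n+1)^n$, with equality only for $\IP^n$. Li and Miao \cite{LM25} found the next value. It is $2n^n$, and it is attained exactly by the quadric and by $\IP^1\times\IP^{n-1}$. Their theorem has been extended to K\"ahler manifolds of positive Ricci curvature \cite{LMZ26}, and to singular Fano varieties in the preprint \cite{OAI26} on the ordinary double point conjecture. Lyu and Zhang \cite{LZ26} refined Fujita's inequality to a bound for every $h^0(X,-mK_X)$.

The ratio $2n^n/(n+1)^n$ tends to $2/e$, so these gap theorems concern varieties with more than $73\%$ of the volume of $\IP^n$. In this paper we ask what can be said when the ratio is bounded below by an arbitrary positive constant. Two kinds of examples keep such a lower bound as $n\to\infty$: complete intersections of a fixed multidegree, and products $Y\times\IP^{n-k}$ with $Y$ fixed. In both, the deviation from projective space involves a bounded number of directions. Our main result says that, for minimal rational curves, this is always so. Throughout the paper, the degree of a curve is its anticanonical degree, and
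$$
0<\varepsilon\le 1,\qquad b=\lfloor 36/\varepsilon^2\rfloor .
$$

\begin{thm}\label{thm-main}
Let $X$ be an $n$-dimensional K-semistable Fano manifold with $\vol(X)\ge\varepsilon(n+1)^n$. Then there are a dense open set $X^0\subset X$ and a smooth fibration $\pi\colon X^0\to Z^0$, with fibers of dimension at most $5^b$, such that every minimal rational curve meeting $X^0$ either
\begin{enumerate}
\item has degree at most $b$ and is contracted by $\pi$, or
\item has degree at least $n+1-b$.
\end{enumerate}
\end{thm}

The order $\varepsilon^{-2}$ of $b$ is optimal (Example \ref{ex-prod}). When the Picard number is one and $n$ is large, the first alternative disappears, and we get a classification of the manifolds covered by lines.

\begin{thm}\label{thm-ci}
Let $X$ be a K-semistable Fano manifold of Picard number one and dimension $n\ge e^{2b+3}$, with $\vol(X)\ge\varepsilon(n+1)^n$. Then every minimal rational curve on $X$ has degree at least $n+1-b$. If $X\subset\IP^N$ is covered by lines, then $X$ is a complete intersection, and its multidegree $(d_1,\dots,d_r)$ satisfies $\sum(d_i-1)\le b$.
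\end{thm}

So in this class the volume stays comparable to that of $\IP^n$ exactly for the complete intersections of bounded degree. The top of the list is as follows.

\begin{cor}\label{cor-five}
For all sufficiently large $n$, the volumes greater than $n^n$ of $n$-dimensional K-semistable Fano manifolds $X\subset\IP^N$ of Picard number one covered by lines are
$$
(n+1)^n>2n^n>4(n-1)^n>3(n-1)^n>8(n-2)^n .
$$
They are attained only by $\IP^n$ and by complete intersections of type $(2)$, $(2,2)$, $(3)$ and $(2,2,2)$, respectively.
\end{cor}

For higher Picard number we obtain the following.

\begin{thm}\label{thm-rho}
Let $X$ be a K-semistable Fano manifold of dimension $n>5^b$ with $\vol(X)\ge\varepsilon(n+1)^n$. Assume that
\begin{enumerate}
\item[(a)] every extremal ray of $X$ is of fiber type, or
\item[(b)] $X\subset\IP^N$ and the dominating families of lines span $N_1(X)$.
\end{enumerate}
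Then $\rho(X)\le b+1$, and there is a contraction $\psi\colon X\to Z$ with $\dim Z\le b$. In case {\rm(b)}, if $n$ is large in terms of $\varepsilon$, one can choose $\psi$ so that its general fiber is a complete intersection with $\sum(d_i-1)\le b$.
\end{thm}

These results fall short of a full classification. We do not know how to remove the assumption on lines from Theorem \ref{thm-ci}, nor the assumptions (a) and (b) from Theorem \ref{thm-rho}; see Section \ref{sec-ex}.

The idea of bounding the volume by testing K-semistability along a minimal rational curve is due to Li and Miao. Their estimate excludes curves whose degree is far from both $2$ and $n+1$ (Proposition \ref{prop-middle}). It cannot exclude curves of small degree, because a single family of such curves may cost only a constant factor in volume, as on $\IP^1\times\IP^{n-1}$. The problem is to control chains of short curves. The tangent directions of these curves at a general point may span a small subspace even though their chains fill $X$. The following inequality solves this problem: each dimension that the chains reach costs a definite factor.

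\begin{thm}\label{thm-exp}
Let $X$ be an $n$-dimensional Fano manifold whose tangent bundle is semistable with respect to $-K_X$, for instance a K-semistable one. Let $\CH$ be a finite set of families of free rational curves of degree at most $d\le n+1$. Let $k$ be the dimension of the locus swept out by chains of $\CH$-curves from a general point. Then
\begin{equation}\label{eq-exp}
\vol(X)\le (n+1)^n\left(1-\Big(1-\frac{d}{n+1}\Big)^{n+1}\right)^{k}.
\end{equation}
In particular, $\vol(X)\le (n+1)^n(1-4^{-d})^k$ if $d\le (n+1)/2$.
\end{thm}

If $\rho(X)=1$ and $\CH\neq\emptyset$, then $k=n$. So one free curve of bounded degree improves Fujita's inequality by a factor exponentially small in $n$.

To prove Theorem \ref{thm-exp} we reduce modulo a large prime $p$. We view a section of $-mK_X$, where $md<p$, as a section of the Frobenius push-forward of this line bundle. Its order of vanishing in the new sense is constant along the curves, hence along chains of any length. This confines $k$ of the exponents of its leading monomials to the interval $[0,p)$. Semistability of $T_X$ bounds the average degree of these monomials, and the inequality follows by counting.

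The second step adapts the principal-parts argument of Lyu and Zhang \cite{LZ26}, also used by Bie and Yu \cite{BY26}, to Frobenius powers of the maximal ideal. Propagation of ordinary vanishing along free curves is classical \cite{Nad91,KMM92a,Hwa03}; there a definite amount of vanishing is lost on each curve of a chain. Frobenius powers were used to measure local positivity by Musta\c t\u a and Schwede \cite{MS14}.

The paper is organized as follows. Section \ref{sec-prelim} collects facts on K-stability, slopes in positive characteristic and rational curves. Section \ref{sec-frob} proves Theorem \ref{thm-exp}. Section \ref{sec-main} proves the remaining results and ends with examples and questions.

\section{Preliminaries}\label{sec-prelim}

We work over $\IC$ unless another field is specified. We write $L=-K_X$ and $V=L^n$.

\subsection{K-stability}

By the valuative criterion \cite{Fuj19,Li17}, a Fano manifold $X$ is K-semistable if and only if
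\begin{equation}\label{eq-val}
A_X(E)\,V\ge\int_0^\infty\vol(L-xE)\,dx
\end{equation}
for every prime divisor $E$ over $X$, where $A_X(E)$ is the log discrepancy. In this case $V\le(n+1)^n$ \cite{Fuj18}, and $T_X$ is slope semistable with respect to $L$ \cite{Tia92,Li17b}.

\subsection{Slopes in positive characteristic}

Let $\kappa$ be an algebraically closed field of characteristic $p$, and let $F$ denote the absolute Frobenius. For a vector bundle $E$, the truncated symmetric power $T^\ell E$ is the degree $\ell$ part of the quotient of $\Sym E$ by the $p$-th powers of local sections of $E$. In a local frame it has as a basis the monomials of degree $\ell$ with all exponents less than $p$. Symmetrization embeds $T^\ell E$ in $E^{\otimes\ell}$.

\begin{lem}\label{lem-slope}
There is a constant $C=C(n,g)$ with the following property. If $E$ is a semistable bundle of rank $n$ on a smooth projective curve of genus $g$ over $\kappa$, then
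$$
\mu_{\max}\big(\Sym^j(F^*E)\otimes T^\ell E\big)\le (pj+\ell)\Big(\mu(E)+\frac{C}{p-1}\Big)
$$
for all $j\ge0$ and $0\le\ell\le n(p-1)$.
\end{lem}

\begin{proof}
Put $\mu'=\mu(E)+C/(p-1)$. By \cite[Corollary 2.5 and Theorem 2.7]{Lan04}, for a suitable $C$ some pull-back $F^{e*}E$ has a filtration whose quotients are strongly semistable of slope at most $p^e\mu'$. Tensor products and symmetric powers of strongly semistable bundles are strongly semistable \cite{RR84}. So $F^{e*}(\Sym^j(F^*E)\otimes E^{\otimes\ell})$ is filtered by semistable bundles of slope at most $p^e(pj+\ell)\mu'$. The lemma follows since $T^\ell E\subset E^{\otimes \ell}$.
\end{proof}

\subsection{Minimal rational curves}

We refer to \cite{Kol96} for this subsection. Let $X$ be a projective manifold. A nonconstant morphism $f\colon\IP^1\to X$ is \emph{free} if $f^*T_X$ is nef. As in \cite{LM25}, it is \emph{minimal} of degree $d$ if
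$$
f^*T_X=\CO(2)\oplus\CO(1)^{\oplus(d-2)}\oplus\CO^{\oplus(n+1-d)} .
$$
In that case the deformations of $f$ fixing $f(0)$ sweep out a locus of dimension $d-1$. A general member of a locally unsplit dominating family is minimal.

By a \emph{family of free curves} we mean an irreducible component of the scheme of free morphisms $\IP^1\to X$. Its general member avoids any given closed subset of codimension at least two. Given a finite set $\CH$ of such families, a \emph{chain} of length $r$ is a sequence $(f_1,\dots,f_r)$ of $\CH$-curves with $f_i(\infty)=f_{i+1}(0)$. Its end points are $f_1(0)$ and $f_r(\infty)$.

\begin{thm}[{\cite[Section IV.4]{Kol96}}]\label{thm-quot}
For $\CH\neq\emptyset$ there are a dense open set $X^0\subset X$ and a smooth surjective morphism $\pi_\CH\colon X^0\to Z^0$ with connected fibers, with the following properties.
\begin{enumerate}
\item Every $\CH$-curve that meets $X^0$ is contracted by $\pi_\CH$.
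\item For some $r$, the pairs of end points of chains of length $r$ contain a dense open subset of $X^0\times_{Z^0}X^0$.
\end{enumerate}
\end{thm}

Let $k(\CH)$ be the dimension of the fibers of $\pi_\CH$. This is the number $k$ in Theorem \ref{thm-exp}. For $\CH=\emptyset$ we let $\pi_\CH$ be the identity and use chains of length zero.

\begin{lem}\label{lem-span}
If the classes of the families in $\CH$ span $N_1(X)$, then $k(\CH)=n$.
\end{lem}

\begin{proof}
View $\pi_\CH$ as a rational map to a projective variety $Z$, and suppose $\dim Z>0$. Let $D\neq0$ be the pull-back of a general very ample divisor. A general member of each family avoids the indeterminacy locus and is contracted, so it has intersection number $0$ with $D$. Then the effective divisor $D$ is numerically trivial, which is impossible.
\end{proof}

We will also use the following fact.

\begin{lem}[{\cite[Proposition IV.3.13.3]{Kol96}}]\label{lem-classes}
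Fix finitely many proper families of connected $1$-cycles with rational components. Let $Y\subset X$ be a closed subset whose points are all joined to one fixed point by chains of such cycles of bounded length. Then the numerical class of any curve in $Y$ is a linear combination of the classes of components of these cycles.
\end{lem}

\section{Frobenius jets along free rational curves}\label{sec-frob}

In this section we prove Theorem \ref{thm-exp}. In the first two subsections, $X$ is a smooth projective variety of dimension $n$ over an algebraically closed field $\kappa$ of characteristic $p$, and $M$ is a line bundle on $X$. All points are closed.

\subsection{The Frobenius order of a section}

The sheaf $\CW=F_*M$ is a vector bundle of rank $p^n$, and $H^0(X,\CW)=H^0(X,M)$. For a nonzero section $s$ and a point $y$, let $\nu_y(s)$ be the order of vanishing at $y$ of $s$ as a section of $\CW$. Equivalently,
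$$
\nu_y(s)=\max\{j: s\in(\fm_y^{[p]})^jM\},
$$
where $\fm_y^{[p]}$ is generated by the $p$-th powers of the elements of $\fm_y$. In local coordinates at $y$, each monomial can be written uniquely as $z^{p\gamma+\beta}$ with $0\le\beta_i<p$. Then $\nu_y(s)$ is the least value of $|\gamma|$ in the expansion of $s$. We call the monomials of $s$ with $|\gamma|=\nu_y(s)$ its \emph{leading monomials}.

Let $I$ be the ideal of the diagonal in $X\times X$, and let $J=I^{[p]}$. For $N\ge1$ put
$$
\CP_N={\rm pr}_{1*}\big({\rm pr}_2^*M\otimes\CO_{X\times X}/J^N\big).
$$
This is a vector bundle with fiber $M/(\fm_y^{[p]})^NM$ at $y$. We filter it by the ideals $J^jI^\ell+J^{j+1}$, where the pairs $(j,\ell)$ with $0\le j<N$ and $0\le\ell\le n(p-1)$ are ordered lexicographically. The successive quotients are
\begin{equation}\label{eq-gr}
Q_{j,\ell}=\Sym^j(F^*\Omega_X)\otimes T^\ell\Omega_X\otimes M .
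\end{equation}
Indeed $I/I^2=\Omega_X$ and $J/IJ=F^*\Omega_X$, so multiplication maps $Q_{j,\ell}$ to the quotient indexed by $(j,\ell)$. Locally both sides have as a basis the monomials $z^{p\gamma+\beta}$ with $|\gamma|=j$ and $|\beta|=\ell$. For $N=1$ we have $\CP_1=F^*\CW$, and this is the canonical filtration studied in \cite{Sun08}.

\begin{lem}\label{lem-const}
Let $f\colon\IP^1\to X$ be free, with $\deg f^*M<p$. Then for every nonzero $s\in H^0(X,M)$, the function $y\mapsto\nu_y(s)$ is constant on $f(\IP^1)$.
\end{lem}

\begin{proof}
Write $f^*\CW=\bigoplus\CO(a_i)$. Then $\bigoplus\CO(pa_i)=f^*F^*\CW$ is filtered by the bundles $f^*(T^\ell\Omega_X\otimes M)$. Since $f$ is free, these are sums of line bundles of degree at most $\deg f^*M<p$. Hence $pa_i<p$, that is, $a_i\le0$ for all $i$.

The bundle $P^j(\CW)$ of principal parts of order $j$ of $\CW$ is filtered by the bundles $\Sym^i\Omega_X\otimes\CW$ with $0\le i\le j$. So $f^*P^j(\CW)$ has no line subbundle of positive degree, and a section of it that vanishes at one point is zero. The $j$-jet of $s$ is a section of $P^j(\CW)$, and it vanishes at $y$ exactly when $\nu_y(s)>j$. Thus, for each $j$, the inequality $\nu_y(s)>j$ holds either at all points of $f(\IP^1)$ or at none.
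\end{proof}

\begin{lem}\label{lem-lead}
Let $Y\subset X$ be a locally closed subvariety of dimension at least $k$, and let $y\in Y$. There are local coordinates at $y$ with the following property. If $\nu(s)$ is constant on $Y$, then every leading monomial $z^\alpha$ of $s$ at $y$ satisfies $\alpha_1,\dots,\alpha_k<p$.
\end{lem}

\begin{proof}
The linear span of the tangent cone of $Y$ at $y$ has dimension at least $k$. Choose \'etale coordinates such that this span contains the first $k$ coordinate axes. After trivializing $M$, write
$$
s=\sum_{0\le\beta_i<p}h_\beta^{\,p}\,z^\beta .
$$
The functions $h_\beta$ are the components of $s$ in the local frame $(z^\beta)$ of $\CW$. Put $j=\nu_y(s)$, and let $g_\beta$ be the homogeneous part of degree $j$ of $h_\beta$.

By assumption $h_\beta$ has order at least $j$ at every point of $Y$ near $y$. So its Hasse derivatives $D^\gamma h_\beta$ with $|\gamma|<j$ vanish on $Y$. Their parts of degree $j-|\gamma|$, which are the forms $D^\gamma g_\beta$, therefore vanish on the tangent cone. For $v$ in the tangent cone, Taylor's formula gives
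$$
g_\beta(v+z)=\sum_{|\gamma|\le j}(D^\gamma g_\beta)(v)\,z^\gamma=g_\beta(z).
$$
Hence $g_\beta$ is invariant under translation by the span of the cone, and it does not involve $z_1,\dots,z_k$. The leading monomials of $s$ are those of $\sum_\beta g_\beta^{\,p}z^\beta$, and the claim follows.
\end{proof}

\subsection{Counting leading monomials}

Put
$$
B_k=\{\alpha\in\IN^n:\alpha_1,\dots,\alpha_k<p\}.
$$

\begin{prop}\label{prop-count}
Let $\Gamma\subset X$ be a smooth projective curve of genus $g$ such that $\Omega_X|_\Gamma$ is semistable. Assume that a general point of $\Gamma$ lies on a locally closed subvariety of $X$ of dimension at least $k$ on which $\nu(s)$ is constant for every nonzero $s\in H^0(X,M)$. Then there is a set $S\subset B_k$ with $h^0(X,M)$ elements such that
\begin{equation}\label{eq-count}
\Big(\frac{-K_X\cdot\Gamma}{n}-\frac{C(n,g)}{p-1}\Big)\sum_{\alpha\in S}|\alpha|\le (M\cdot\Gamma)\,h^0(X,M).
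\end{equation}
\end{prop}

\begin{proof}
By Krull's intersection theorem, the evaluation map
$$
H^0(X,M)\otimes\CO_\Gamma\to\CP_N|_\Gamma
$$
is injective for large $N$. The filtration of $\CP_N$ induces a filtration of the trivial bundle on the left, with successive quotients $G_{j,\ell}\subset Q_{j,\ell}|_\Gamma$. Let $r_{j,\ell}$ be the rank of $G_{j,\ell}$, so that $\sum r_{j,\ell}=h^0(X,M)$. By \eqref{eq-gr} and Lemma \ref{lem-slope},
\begin{equation}\label{eq-deg}
0=\sum_{j,\ell}\deg G_{j,\ell}\le\sum_{j,\ell}r_{j,\ell}\left(M\cdot\Gamma-(pj+\ell)\Big(\frac{-K_X\cdot\Gamma}{n}-\frac{C}{p-1}\Big)\right).
\end{equation}

Let $y\in\Gamma$ be general. Then $r_{j,\ell}$ is the dimension of the $(j,\ell)$-th quotient of the filtration of $H^0(X,M)$ induced by the fiber of $\CP_N$ at $y$. This quotient embeds in the fiber of $Q_{j,\ell}$, and each nonzero element of it is a combination of leading monomials of some section. Use the coordinates of Lemma \ref{lem-lead}, which do not depend on the section. We see that $r_{j,\ell}$ is at most the number of $\alpha=p\gamma+\beta\in B_k$ with $|\gamma|=j$ and $|\beta|=\ell$.

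For each $(j,\ell)$ choose $r_{j,\ell}$ such exponents, and let $S$ be the set of all of them. Since $|\alpha|=pj+\ell$, the inequality \eqref{eq-deg} is \eqref{eq-count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-exp}}

We return to the complex Fano manifold $X$ and put $k=k(\CH)$. Let $T$ be the scheme of chains of length $r$, with $r$ as in Theorem \ref{thm-quot}. Its image in $X\times X$ contains a locally closed subvariety $R$ of dimension $n+k$ whose second projection contains a dense open set $U\subset X$. By the Mehta--Ramanathan theorem \cite{MR82}, there is a smooth complete intersection curve $\Gamma$ that meets $U$ and on which $\Omega_X$ is semistable.

Spread out $X$, $\Gamma$, $T$ with its universal chain, $R$ and $U$ over a finitely generated subring of $\IC$. Freeness and geometric semistability are open conditions, and images are constructible. So after localizing the ring, every geometric closed fiber $X_\kappa$ is smooth and has the following properties:
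\begin{itemize}
\item $\Gamma_\kappa$ is a smooth curve meeting $U_\kappa$, on which $\Omega_{X_\kappa}$ is semistable;
\item $R_\kappa$ has pure dimension $n+k$, and its second projection contains $U_\kappa$;
\item for $(x,y)\in R_\kappa$, the points $x$ and $y$ are joined by a chain of free rational curves of degree at most $d$.
\end{itemize}
Such fibers exist in arbitrarily large characteristic $p$. The genus and the degree of $\Gamma_\kappa$ do not depend on $p$.

Set $m=\lfloor(p-1)/d\rfloor$ and $M=\CO(mL)$ on $X_\kappa$. Given $y\in U_\kappa$, choose $x$ with $(x,y)\in R_\kappa$. The fiber of $R_\kappa$ over $x$ has a component $Y$ through $y$ of dimension at least $k$. By Lemma \ref{lem-const}, every nonzero section $s$ of $M$ satisfies $\nu_{y'}(s)=\nu_x(s)$ for all $y'\in Y$. So Proposition \ref{prop-count} applies. With $h=h^0(X_\kappa,M)$, it gives a set $S\subset B_k$ of $h$ elements such that
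$$
\sum_{\alpha\in S}|\alpha|\le (n+o(1))\,mh\qquad(p\to\infty).
$$
Writing $t_+=\max(t,0)$, we deduce that
$$
(1-o(1))\,mh\le\sum_{\alpha\in S}\big((n+1)m-|\alpha|\big)\le\sum_{\alpha\in B_k}\big((n+1)m-|\alpha|\big)_+ .
$$
By semicontinuity, $h\ge h^0(X,mL)=(V+o(1))\,m^n/n!$. Divide by $m^{n+1}$ and let $p\to\infty$. Since $p/m\to d$, we get
\begin{equation}\label{eq-int}
V\le n!\int_{[0,d]^k\times\IR_{\ge0}^{n-k}}(n+1-a_1-\dots-a_n)_+\,da .
\end{equation}

It remains to estimate the integral. Let $(a_1,\dots,a_{n+1})$ be uniformly distributed in the simplex $\{a_i\ge0,\ \sum a_i\le n+1\}\subset\IR^{n+1}$. This simplex has volume $(n+1)^n/n!$. So the right side of \eqref{eq-int} equals
$$
(n+1)^n\,\Prob(a_1\le d,\dots,a_k\le d).
$$
Given $a_i=t$, the other coordinates are uniformly distributed in a simplex of size $n+1-t$. Hence the conditional probability that $a_1,\dots,a_{i-1}\le d$ is a nondecreasing function of $t$. The indicator function of $\{t\le d\}$ is nonincreasing. Chebyshev's integral inequality and induction on $i$ now give
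$$
\Prob(a_1\le d,\dots,a_k\le d)\le\prod_{i=1}^k\Prob(a_i\le d)=\left(1-\Big(1-\frac d{n+1}\Big)^{n+1}\right)^k .
$$
This proves \eqref{eq-exp}. The last statement of the theorem follows from $1-t\ge4^{-t}$ for $0\le t\le 1/2$. \qed

\section{Volume estimates and long minimal rational curves}\label{sec-main}

\subsection{Minimal rational curves of intermediate degree}

Let $X$ be a Fano manifold with a minimal rational curve of degree $d$, where $3\le d\le n$, and put $c=n+1-d$. Li and Miao \cite[Sections 4.1 and 4.3]{LM25} blow up the curve with weight $1$ in the $d-2$ positive normal directions and weight $2$ in the $c$ trivial ones. The resulting divisor $E$ over $X$ has $A_X(E)=2n-d$. They prove that $\vol(L-xE)\ge V-\phi(x)$ for all $x\ge0$, where $\phi$ is an explicit function whose primitive $\Phi(x)=\int_0^x\phi$ is
\begin{equation}\label{eq-Phi}
\Phi(x)=\frac{2^{-c}\,n!}{(d-3)!\,(c+1)!}\int_0^d z^{d-3}(d-z)(x-z)^{c+1}\,dz\qquad\text{for } x\ge d.
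\end{equation}
The next proposition is a direct consequence of their estimate.

\begin{prop}\label{prop-middle}
If a K-semistable Fano manifold has a minimal rational curve of degree $d$, then
$$
V\cdot\sqrt{\min(d,\,n+1-d)}\le 6\,(n+1)^n .
$$
\end{prop}

\begin{proof}
Put $c=n+1-d$ and $q=\min(d,c)$. Since $V\le(n+1)^n$, we may assume $q\ge36$. Let $x_1=A_X(E)+2=d+2c$. By \eqref{eq-val} we have $A_X(E)V\ge x_1V-\Phi(x_1)$, that is, $V\le\Phi(x_1)/2$. Substituting $y=d-z$ in \eqref{eq-Phi} gives
$$
V\le\frac{n!}{(d-3)!\,(c+1)!}\int_0^d y\,(d-y)^{d-3}\Big(c+\frac y2\Big)^{c+1}dy .
$$
On this interval,
$$
(d-y)^{d-3}\le d^{d-3}e^{-(d-3)y/d},\qquad \Big(c+\frac y2\Big)^{c+1}\le c^{c+1}e^{(c+1)y/(2c)} .
$$
Moreover $\frac{d-3}{d}-\frac{c+1}{2c}\ge\frac12-\frac7{72}>\frac25$, and $\int_0^\infty ye^{-2y/5}dy=25/4$. Therefore
$$
V\le\frac{25}4\,n!\,\frac{d^{d-3}}{(d-3)!}\,\frac{c^{c+1}}{(c+1)!}\le\frac{25}4\,n!\,\frac{d^d}{d!}\,\frac{c^c}{c!}.
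$$
We now use $\sqrt{2\pi j}\,(j/e)^j\le j!\le e\sqrt j\,(j/e)^j$, together with $d+c=n+1$ and $n/(dc)\le2/q$. This gives
$$
V\le\frac{25e^2}{8\pi}\sqrt{\frac n{dc}}\;n^n\le\frac{11\,n^n}{\sqrt q}.
$$
Since $2n^n\le(n+1)^n$, the proposition follows.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-middle}, the degree $d$ of any minimal rational curve satisfies $\min(d,n+1-d)\le36/\varepsilon^2$. So $d\le b$ or $d\ge n+1-b$.

Let $\CH$ consist of all families of free curves that contain a minimal rational curve of degree at most $b$, and let $\pi=\pi_\CH$. We have to show that $k=k(\CH)\le5^b$. If $n<2b$, this follows from $k\le n$. Otherwise Theorem \ref{thm-exp} gives
$$
\varepsilon\le(1-4^{-b})^k\le\exp(-4^{-b}k).
$$
Since $b\ge36$, we have $\log(1/\varepsilon)\le b\le(5/4)^b$. Hence $k\le4^b\log(1/\varepsilon)\le5^b$.
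\end{proof}

The proof, together with Lemma \ref{lem-span}, also gives the following.

\begin{cor}\label{cor-long}
In the situation of Theorem \ref{thm-main}, assume $n>5^b$. Then the minimal rational curves of degree less than $n+1-b$ do not span $N_1(X)$.
\end{cor}

To recognize complete intersections we use the following effective form of a theorem of Barth and Van de Ven. A smooth variety of degree $\delta$ and codimension $a\ge1$ in $\IP^N$ is a complete intersection if $\delta\le N/(2a)$ \cite[Corollary 3]{BEL91}. In its linear span a variety has codimension less than $\delta$. So
\begin{equation}\label{eq-BEL}
\text{a smooth variety of degree $\delta$ and dimension $\ge 2\delta^2$ is a complete intersection.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-ci}]
We have $n\ge e^{2b+3}>5^b$. So the first statement follows from Corollary \ref{cor-long}.

Suppose that $X\subset\IP^N$ is covered by lines, and let $H$ be the hyperplane class. A general line in a dominating family is a minimal rational curve. Its degree $d$ satisfies $d\ge n+1-b$, and $L\equiv dH$. As $n\ge b^2$, we get
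$$
H^n=\frac V{d^n}\le\Big(\frac{n+1}{n+1-b}\Big)^n\le\exp\Big(\frac{bn}{n+1-b}\Big)\le e^{b+1}.
$$
Thus $2(H^n)^2\le n$, and $X$ is a complete intersection by \eqref{eq-BEL}. By adjunction, $\sum(d_i-1)=n+1-d\le b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-five}]
Apply Theorem \ref{thm-ci} with $\varepsilon=1/e$. Only finitely many multidegrees with all $d_i\ge2$ remain. For each of them,
$$
\frac{\vol(X)}{n^n}=\Big(\prod_i d_i\Big)\Big(\frac{n+1-\sum(d_i-1)}{n}\Big)^n\longrightarrow e\prod_i d_ie^{1-d_i}\qquad(n\to\infty).
$$
For $\IP^n$ and the types $(2)$, $(2,2)$, $(3)$, $(2,2,2)$, the limits are
$$
e>2>4/e>3/e>8/e^2>1 .
$$
For the types $(2,3)$, $(2,2,2,2)$ and $(4)$ they are $6/e^2$, $16/e^3$ and $4/e^2$, all less than $1$. The limit decreases if we add an equation or raise a degree, and every other type arises from these three in this way. Finally, each of the five listed families has a K\"ahler--Einstein member, given by diagonal equations \cite{AGP06}.
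\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rho}]
Put $\rho=\rho(X)$. We choose dominating families of rational curves $\CM_1,\dots,\CM_\rho$ whose classes form a basis of $N_1(X)$. In case (b) they are families of lines. In case (a) we take $\rho$ independent extremal rays, and in each a dominating family of least degree. In both cases $\CM_i$ is locally unsplit, and every component of a limit of its members is numerically proportional to $\CM_i$. By Corollary \ref{cor-long} we may assume that $\CM_1$ has degree $d\ge n+1-b$.

Let $\CH_i$ consist of the free members of $\CM_1,\dots,\CM_i$. Then $k(\CH_1)\ge d-1\ge n-b$. Any two points in the closure of a general fiber of $\pi_{\CH_i}$ are joined by a limit of chains of $\CH_i$-curves of a fixed length. By Lemma \ref{lem-classes}, the classes of curves in this closure lie in the span of $\CM_1,\dots,\CM_i$. So $\pi_{\CH_i}$ does not contract $\CM_{i+1}$, and $k(\CH_{i+1})>k(\CH_i)$. It follows that $n\ge n-b+\rho-1$, that is, $\rho\le b+1$.

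In case (a), let $\psi$ be the contraction of the ray of $\CM_1$. Its fibers have dimension at least $d-1$, so $\dim Z\le b$.

In case (b) we follow an argument from the adjunction theory of varieties with many lines \cite{BSW92}. Let $H$ be the hyperplane class. We claim that $K_X+dH$ is nef. Otherwise it is negative on some extremal ray $R$, and $R$ has length at least $d+1$. By the Ionescu--Wi\'sniewski inequality \cite{Wis91}, the contraction of $R$ maps some subvariety $Y$ of dimension at least $d$ to a point. Fix $y\in Y$. The family $\CM_1$ is proper, dominating and of dimension $n+d-3$. So its lines through $y$ sweep out a cone of dimension at least $d-1$ with vertex $y$. Since $2d-1>n$, this cone meets $Y$ along a curve. By Lemma \ref{lem-classes} that curve is numerically proportional to $\CM_1$. So it has intersection number zero with $K_X+dH$, a contradiction.

Let $\psi\colon X\to Z$ be the contraction defined by $K_X+dH$. It contracts $\CM_1$, so $\dim Z\le b$. A general fiber $G$ is a Fano manifold with $-K_G=dH|_G$. Put $c'=\dim G+1-d$, so that $0\le c'\le b$. If $c'=0$, then $G$ is a linear space by the Kobayashi--Ochiai theorem. Otherwise a general linear section of $G$ of dimension $c'$ is a Fano manifold with anticanonical class $H$. By the boundedness of Fano manifolds \cite{KMM92b}, its degree, which is that of $G$, is bounded in terms of $b$. Since $\dim G\ge n-b$, it follows from \eqref{eq-BEL} that $G$ is a complete intersection when $n$ is large. By adjunction, $\sum(d_i-1)=c'\le b$.
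\end{proof}

\subsection{Examples and questions}\label{sec-ex}

\begin{ex}\label{ex-prod}
Let $Y$ be a K\"ahler--Einstein Fano manifold of dimension $k$. Then $Y\times\IP^{n-k}$ is K\"ahler--Einstein, and
$$
\lim_{n\to\infty}\frac{\vol(Y\times\IP^{n-k})}{(n+1)^n}=\frac{\vol(Y)}{k!\,e^k}.
$$
So every such $Y$ of Picard number one occurs as the fiber in Theorem \ref{thm-main}, for some $\varepsilon$ and all large $n$.

For $Y=\IP^k$ the limit is $\gamma_k=(k+1)^k/(k!\,e^k)$, which is asymptotic to $e/\sqrt{2\pi k}$. The minimal rational curves have degrees $k+1$ and $n+1-k$. Hence $b$ cannot be replaced by a function of smaller order than $\varepsilon^{-2}$.

For $Y=(\IP^{d-1})^j$ we have $k=j(d-1)$, and the limit is $\gamma_{d-1}^{\,k/(d-1)}$. So for fixed $d$ the decay in Theorem \ref{thm-exp} cannot be faster than exponential in $k$. We do not expect the base $1-4^{-d}$, or the bound $5^b$ in Theorem \ref{thm-main}, to be optimal.
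\end{ex}

The double cover of $\IP^n$ branched along a quartic has volume $2(n-1)^n$. So a version of Theorem \ref{thm-ci} without the assumption on lines should allow weights.

\begin{ques}
Let $X$ be a K-semistable Fano manifold of Picard number one with $\vol(X)\ge\varepsilon(n+1)^n$. If $n$ is large in terms of $\varepsilon$, is $X$ a weighted complete intersection?
\end{ques}

\begin{ques}
Is the Picard number of every K-semistable Fano manifold with $\vol(X)\ge\varepsilon(n+1)^n$ bounded in terms of $\varepsilon$ alone?
\end{ques}

\end{document}
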